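\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cW{\mathcal{W}}
\def\PP{\mathbb{P}_{n,\alpha}}
\def\EE{\mathbb{E}_{n,\alpha}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}

\title{Mixing properties of random $\Z^d$-shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random $\Z^d$-shift of finite type $X_\omega$ of McGoff and Pavlov, in which each pattern in $\cA^{[1,n]^d}$ is allowed independently with probability $\alpha$. Let $d\ge2$ and $\alpha>|\cA|^{-1}$. Outside an event whose probability is doubly exponentially small in $n$, we show that every locally admissible pattern on a box is globally admissible, and that $X_\omega$ is block gluing, is entropy minimal, and has dense periodic points. We also determine the gluing distance asymptotically. The probability of strong irreducibility stays away from one for each $\alpha<1$, but it is close to one when $\alpha$ is.

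For $d=1$, even transitivity fails with probability bounded away from zero. Typical multidimensional shifts of finite type are thus better behaved than typical one-dimensional ones. This answers the question of McGoff and Pavlov whether typical behavior can depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A $\Z^d$-shift of finite type (SFT) is the set of labelings of $\Z^d$ by a finite alphabet that obey a finite list of local rules. When $d\ge2$, it is hard to learn anything about the system from its rules. No algorithm decides whether a finite pattern that obeys the rules extends to the whole lattice, and a nonempty SFT may have no finite orbits \cite{Berger}. The entropy may be uncomputable \cite{HM}, and a mixing SFT of large entropy may have no nontrivial full shift as a factor \cite{BPS}. Positive results therefore tend to assume a uniform mixing condition, such as block gluing or strong irreducibility. In this paper we ask how often these hypotheses hold.

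We use the model introduced by McGoff \cite{McGoff} for $d=1$ and by McGoff and Pavlov \cite{MP} in general. Fix an alphabet $\cA$ with $q\ge2$ symbols and $\alpha\in(0,1)$, and let $F_n=[1,n]^d$. Under the measure $\PP$, each pattern in $\cA^{F_n}$ belongs to the random set $\omega$ independently with probability $\alpha$. The random SFT is
\begin{equation*}
X_\omega=\{x\in\cA^{\Z^d}: x|_{F_n+p}\in\omega\text{ for all }p\in\Z^d\}.
\end{equation*}

It is shown in \cite{MP} that $1/q$ is the threshold for nonemptiness. Above it, $X_\omega$ typically has many finite orbits and entropy close to $\log(\alpha q)$. Factor and embedding theorems for this regime appear in \cite{MP2}, and Broderick \cite{Broderick} showed that $X_\omega$ is typically finite when $\alpha$ is small. The supercritical results are obtained by constructing a large, well-behaved subset of $X_\omega$ with the second moment method. Mixing conditions, in contrast, concern \emph{all} patterns of $X_\omega$, of all sizes. To our knowledge, even transitivity was not known to be typical for any $\alpha<1$.

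A pattern is \emph{locally admissible} if all its subpatterns of shape $F_n$ lie in $\omega$, and \emph{globally admissible} if it appears in a point of $X_\omega$. A \emph{box} is a product of $d$ finite intervals. An event holds \emph{with overwhelming probability} if there is $\rho>0$ such that its probability is at least $1-\exp(-e^{\rho n})$ for all large $n$. Our first result says that the extension problem, undecidable in general, is almost always trivial.

\begin{thm}\label{Thm:Extension}
Let $d\ge2$ and $\alpha>1/q$. With overwhelming probability, every locally admissible pattern on a box is globally admissible. The same holds for patterns on unions of at most $d-1$ concentric boxes.
\end{thm}

In particular, the language of $X_\omega$ is decidable: a finite pattern belongs to it exactly when it has a locally admissible extension to its bounding box.

Our second result concerns mixing. Following \cite{BPS}, a subshift $X$ is \emph{block gluing} with gap $g$ if for all $x,y\in X$ and all boxes $B,B'$ at $\ell_\infty$ distance greater than $g$, some point of $X$ agrees with $x$ on $B$ and with $y$ on $B'$. Let $g(X)\le\infty$ be the least such $g$.

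\begin{thm}\label{Thm:Gluing}
Let $d\ge2$, $\alpha>1/q$ and $\epsilon>0$. With overwhelming probability, $X_\omega$ is block gluing, and
\begin{equation*}
\left|\frac{g(X_\omega)}{n}-\frac{\log(1/\alpha)}{\log(\alpha q)}\right|\le\epsilon.
\end{equation*}
Furthermore, there is $C=C(d,q,\alpha)$ such that, with overwhelming probability, any family of locally admissible patterns on boxes at mutual distances greater than $Cn$ extends to a point of $X_\omega$.
\end{thm}

Thus $X_\omega$ is topologically mixing of all orders throughout the supercritical regime, and theorems that assume block gluing apply to it. For example, by \cite[Theorem 1.6]{BMP} it factors onto every SFT of smaller entropy that has a fixed point and the finite extension property. In \cite{MP2} this was proved for one fixed target at a time.

The third result concerns periodic points and subsystems. A subshift is \emph{entropy minimal} if all its proper subshifts have strictly smaller entropy, or equivalently, if all its measures of maximal entropy have full support.

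\begin{thm}\label{Thm:Periodic}
Let $d\ge2$ and $\alpha>1/q$. There is $C=C(d,q,\alpha)$ such that the following hold with overwhelming probability.
\begin{enumerate}
\item For all $k$ and all $N\ge k+Cn$, every locally admissible pattern on $F_k$ extends to a point of $X_\omega$ fixed by $N\Z^d$. In particular, points with finite orbit are dense.
\item $X_\omega$ is entropy minimal.
\end{enumerate}
\end{thm}

A subshift is \emph{strongly irreducible} if it satisfies the definition of block gluing with arbitrary finite sets in place of boxes. The next theorem shows that Theorem \ref{Thm:Gluing} cannot be strengthened in this way. For $\alpha$ near one, strong irreducibility is likely but obeys no zero-one law.

\begin{thm}\label{Thm:SI}
Let $d\ge2$, and let $\mathcal S_n$ be the event that $X_\omega$ is strongly irreducible. Then
\begin{equation*}
\lim_{\alpha\to1}\ \liminf_n\PP(\mathcal S_n)=1,
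\end{equation*}
whereas $\limsup_n\PP(\mathcal S_n)\le1-\alpha(1-\alpha)^{q-1}$ for every $\alpha>1/q$.
\end{thm}

McGoff and Pavlov proposed the heuristic that typical $\Z^d$-SFTs resemble typical $\Z$-SFTs. They asked \cite[Remark 5.3]{MP} whether some property has probability bounded away from zero in one dimension and tending to zero in another. We obtain an affirmative answer for every supercritical $\alpha$.

\begin{thm}\label{Thm:Dimension}
Let $\alpha\in(1/q,1)$.
\begin{enumerate}
\item The probability that $X_\omega$ has an isolated point is at least $\alpha(1-\alpha)^{2q-2}$ for all $n$ if $d=1$, and it tends to zero if $d\ge2$.
\item The probability that $X_\omega$ is block gluing but not strongly irreducible is zero if $d=1$, and its lower limit is positive if $d\ge2$.
\item Let $k\ge1$. The probability that all locally admissible patterns on unions of at most $k$ concentric boxes are globally admissible tends to one if $d>k$ and to zero if $d\le k$.
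\end{enumerate}
\end{thm}

The first two properties are conjugacy invariants. The third refers to the list $\omega$, and it separates any two dimensions.

The reason for the dependence on $d$ is geometric. When a translate of $F_n$ slides out of a box, it uncovers $n^{d-1}$ new sites at once. For $d\ge2$ there are exponentially many ways to fill these sites, and the resulting concentration is strong enough to hold for every possible surrounding pattern. The difficulty is to pass from this local statement to regions much larger than $q^{n^d}$, where the same random choices are reused many times and moment estimates are no longer available. We write the number of extensions as a cluster expansion, bound its terms of diameter $O(n)$ by very high moments, and then bound all other terms deterministically by cutting them into pieces.

Several ingredients come from earlier work. The moment estimate adapts the repeat covers of \cite[Lemmas 3.6 and 3.8]{MP}. The cutting uses the shifted grid device familiar from \cite{HochbaumMaass}. The convergence criterion is a form of those of Koteck\'y--Preiss \cite{KP} and Dobrushin \cite{Dobrushin}, which are closely related to the Lov\'asz local lemma \cite{SS}. The local lemma itself has been applied to subshifts (see, e.g., \cite{ABT}), but in our setting it would require $1-\alpha=O(n^{-d})$. Finally, Theorem \ref{Thm:SI} uses the main counting estimate of \cite{MP}.

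Section \ref{Sect:Prelim} contains notation and two general lemmas. In Section \ref{Sect:Extension} we prove an extension theorem for a large class of shapes and deduce Theorem \ref{Thm:Extension}. Theorems \ref{Thm:Gluing} and \ref{Thm:Periodic} are proved in Section \ref{Sect:Gluing}. Section \ref{Sect:SI} treats regions with corners and proves Theorems \ref{Thm:SI} and \ref{Thm:Dimension}. Section \ref{Sect:Discussion} lists some open questions.

\section{Preliminaries}\label{Sect:Prelim}

\subsection{Basic notation}

Intervals are subsets of $\Z$, and distances are measured in $\ell_\infty$. The \emph{$r$-thickening} of a set consists of the sites within distance $r$ of it. We write $G$ for either $\Z^d$ or a torus $\T_N=\Z^d/N\Z^d$, where $N$ will always be much larger than $n$. A \emph{configuration} is an element of $\cA^G$. For a pattern or subshift $u$, we let $W_k(u)$ be the set of $F_k$-patterns appearing in it. The entropy of a subshift $X$ is $h(X)=\lim_k k^{-d}\log|W_k(X)|$.

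A \emph{window} is a set $W=F_n+p\subset G$, and $p$ is its \emph{position}. We regard $x|_W$ as an element of $\cA^{F_n}$, and we say that $W$ is \emph{allowed} in $x$ if $x|_W\in\omega$. A \emph{face} of $W$ is obtained by fixing some of the coordinates (possibly none) at their least or greatest values. There are $3^d$ \emph{types} of faces. Faces of dimension $1$ and $d-1$ are called \emph{edges} and \emph{facets}. For a family $P$ of windows, $\bigcup P$ denotes their union.

Throughout, $D\subset G$ is the set of sites that we wish to fill.

\begin{defn}
Let $\delta\in(0,1]$ and $\lambda\ge1$. A window is \emph{$\delta$-free} for $D$ if it has a face $E$ of positive dimension with $|E\cap D|\ge\delta|E|$. The set $D$ is \emph{$(\delta,\lambda)$-ample} if
\begin{enumerate}
\item[(A1)] every window that meets $D$ is $\delta$-free for $D$, and
\item[(A2)] every finite family $R$ of windows that meet $D$ satisfies $|R|\le\lambda|D\cap\bigcup R|$.
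\end{enumerate}
\end{defn}

Condition (A1) says roughly that $D$ has no corners, and (A2) says that there are at most $\lambda$ constraints per free site.

\subsection{Random $\Z^d$-SFTs}

For a window $W$ and a configuration $x$, put
\begin{equation*}
f_W(x)=\alpha^{-1}\mathbf 1[x|_W\in\omega],\qquad \hat f_W=f_W-1.
\end{equation*}
Then $\EE\hat f_W(x)=0$, and both functions have modulus at most $1/\alpha$. If $\Phi$ depends on finitely many coordinates, we write $\av{\Phi}_{D,z}$ for the mean of $\Phi(x)$ when $x$ agrees with $z$ off $D$ and has independent uniform symbols on $D$. Here $\omega$ is held fixed. If $\av{\prod_{W\in P}f_W}_{D,z}\ne0$, then $z$ can be changed on $D$ so that all windows of $P$ are allowed.

\subsection{Two general lemmas}

The first lemma is our way of checking (A2). A \emph{run} of $D$ in direction $i$ is a maximal set of consecutive sites of $D$ on a line parallel to the $i$th axis. It is \emph{flanked} if it is both preceded and followed by a site outside $D$.

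\begin{lemma}\label{Lemma:Hall}
Suppose that for each $i$, all flanked runs of $D$ in direction $i$ have at least $g_i$ sites, where $g_i=\infty$ is permitted if there are none. Then (A2) holds with $\lambda=\prod_i(1+n/g_i)$.
\end{lemma}

\begin{proof}
First let $d=1$, and let $I$ be a maximal interval of $\bigcup R$. A run of $D\cap I$ with $a$ sites meets at most $a+n-1$ windows. If it contains an endpoint of $I$, then it meets at most $a$ windows inside $I$. If it does not, then $a\ge g_1$. In either case it meets at most $a(1+n/g_1)$ windows of $R$, and we sum over the runs. If $\bigcup R$ is a whole circle, then either $D$ is the whole circle or all its runs are flanked, and the same bound holds.

In general, write windows as $p+[0,n-1]^d$, and let $D_i=D-([0,n-1]^i\times\{0\}^{d-i})$. Being a union of translates of $D$, this set satisfies the hypothesis on runs. Let $R_d\subset D_d$ be the set of vectors $p$ belonging to the windows of $R$, and define $R_{i-1}=(R_i+[0,n-1]e_i)\cap D_{i-1}$. The one-dimensional case, applied on each line in direction $i$, gives $|R_i|\le(1+n/g_i)|R_{i-1}|$. Since $R_0\subset D\cap\bigcup R$, the lemma follows.
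\end{proof}

The second lemma is a standard type of convergence criterion \cite{Dobrushin,KP,SS}. We prove the version that we need.

\begin{lemma}\label{Lemma:Cluster}
Let $(H_v)$ be bounded complex random variables indexed by the vertices of a finite graph. Assume that the families indexed by two disjoint sets with no edge between them are independent. Let $\eta_v\ge0$ and $\epsilon_v\in(0,1/2]$ satisfy
\begin{equation*}
\eta_v\exp\Bigl(3\sum_{w\sim v}\epsilon_w\Bigr)\le\epsilon_v
\quad\text{and}\quad
\Bigl|\mathbf E\prod_{w\in T}H_w\Bigr|\le\prod_{w\in T}\eta_w
\end{equation*}
for every vertex $v$ and every connected set $T$. Then $Z(I)=\mathbf E\prod_{v\in I}(1+H_v)$ is nonzero for every set $I$ of vertices, and $|Z(I)/Z(I\setminus\{v\})-1|\le\epsilon_v$ for $v\in I$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. Let $T^+$ denote $T$ together with its neighbors. Expanding the product and sorting subsets by the component containing $v$, we get
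\begin{equation*}
Z(I)-Z(I\setminus\{v\})=\sum_{\substack{v\in T\subset I\\ T\text{ connected}}}\mathbf E\Bigl(\prod_{w\in T}H_w\Bigr)Z(I\setminus T^+).
\end{equation*}
Put $\eta'_u=\eta_u\prod_{w\sim u}(1-\epsilon_w)^{-1}$. Apply the inductive hypothesis to remove the vertices of $T^+$ from $I\setminus\{v\}$ one at a time. This shows that $|Z(I)/Z(I\setminus\{v\})-1|\le\sum_T\prod_{u\in T}\eta'_u$.

Each $T$ has a spanning tree rooted at $v$. Hence the last sum is at most $\sup_jS_j(v)$, where $S_0(u)=\eta'_u$ and $S_{j+1}(u)=\eta'_u\prod_{w\sim u}(1+S_j(w))$. Since $(1+\epsilon)/(1-\epsilon)\le e^{3\epsilon}$ for $0\le\epsilon\le1/2$, induction on $j$ gives $S_j(u)\le\epsilon_u$.
\end{proof}

\section{Extension of patterns}\label{Sect:Extension}

In this section we fix $\delta\in(0,1]$, $\lambda\ge1$ and $\theta$ with
\begin{equation*}
0<\theta\le\log(\alpha^\lambda q),
\end{equation*}
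and we set $L=\lceil200d(\log q)/\theta\rceil$ and $\kappa=\delta/3^{d+1}$. Our aim is to show that every ample set can be filled, whatever is written outside it. We estimate the small terms of the expansion in Section \ref{Sect:Terms} and the large ones in Section \ref{Sect:Cutting}. The expansion itself is set up in Section \ref{Sect:Rods}.

\subsection{Terms and their moments}\label{Sect:Terms}

\begin{defn}
A \emph{term} is a triple $\tau=(U,P,J)$, where $J\subset P$ are finite nonempty families of windows, $U\subset\bigcup J$, and $|R|\le\lambda|U\cap\bigcup R|$ for all $R\subset P$. We associate with it the function
\begin{equation*}
\Phi_\tau=\prod_{W\in J}\hat f_W\prod_{W\in P\setminus J}f_W.
\end{equation*}
The \emph{breadth} $b(\tau)$ is the least $b\ge|J|$ such that every $R\subset P$ has a subfamily $R'$ with $|R'|\le b$ and $U\cap\bigcup R'=U\cap\bigcup R$. We call $\tau$ a term \emph{over $D$} if $U=D\cap\bigcup P$.
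\end{defn}

We always have the trivial bound
\begin{equation}\label{Eqn:Trivial}
|\Phi_\tau|\le\alpha^{-|P|}\le\alpha^{-\lambda|U|}\le q^{|U|}.
\end{equation}

Consider terms $\tau_i=(U_i,P_i,J_i)$ in $\Z^d$ and configurations $z_i$, for $1\le i\le m$, with repetitions permitted. A \emph{slot} is a pair $(i,W)$ with $W\in P_i$. Its \emph{possible labels} are the patterns $x|_W$, where $x$ agrees with $z_i$ off $U_i$. Two slots are \emph{compatible} if they share a possible label.

\begin{lemma}\label{Lemma:Moments}
Suppose that $|P_i|\le s$ for all $i$ and that each slot is compatible with at most $s$ slots. Then for any sets $Y_i\subset U_i$,
\begin{equation*}
\Bigl|\EE\prod_{i=1}^m\av{\Phi_{\tau_i}}_{U_i\setminus Y_i,z_i}\Bigr|
\le\prod_{i=1}^mq^{|Y_i|}(3s)^{2b(\tau_i)}e^{-\theta|U_i|/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $b=\sum_ib(\tau_i)$ and $\mathcal U=\{(i,v):v\in U_i\}$. Let $x^1,\dots,x^m$ be independent, with $x^i$ uniform on $U_i$ and equal to $z_i$ elsewhere. Put
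\begin{equation*}
\Xi=\Bigl|\EE\prod_i\Phi_{\tau_i}(x^i)\Bigr|,
\end{equation*}
where the expectation is over $\omega$ only. The event that $x^i=z_i$ on $Y_i$ for all $i$ has probability $\prod_iq^{-|Y_i|}$. It therefore suffices to show that the mean of $\Xi$ is at most $(3s)^{2b}e^{-\theta|\mathcal U|/2}$.

Fix $x^1,\dots,x^m$, and give the slot $(i,W)$ the label $x^i|_W$. Order the slots first by $i$ and then lexicographically by position. Let $R^+$ be the set of slots whose label also occurs earlier, and let $R^-$ be the set of those whose label also occurs later. Both have cardinality $r$, the number of slots minus the number of distinct labels. Writing $\hat f=f-1$ expresses our product as a signed sum of at most $2^b$ products of factors $f$. Each has expectation at most $\alpha^{-r}$, so $\Xi\le2^b\alpha^{-r}$.

Let $A^\pm$ be the set of $(i,v)\in\mathcal U$ such that $v\in W$ for some $(i,W)\in R^\pm$. By the definition of a term, $r\le\lambda|A^\pm|$ for both signs. If some slot $(i,W)$ with $W\in J_i$ has a label that occurs nowhere else, then its factor has mean zero and is independent of the others, so $\Xi=0$. Otherwise $A^+\cup A^-=\mathcal U$, since $U_i\subset\bigcup J_i$. Thus, if $\Xi\ne0$, then one of the two sets $A=A^\pm$ satisfies
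\begin{equation}\label{Eqn:Area}
|A|\ge|\mathcal U|/2\quad\text{and}\quad\Xi\le2^b\alpha^{-\lambda|A|}.
\end{equation}

A \emph{certificate} consists of a sign and, for each $i$, a list of at most $b(\tau_i)$ slots $(i,W)$, each with a compatible partner slot. Partners must be earlier if the sign is $+$ and later if it is $-$. There are at most $2(s^2+1)^b$ certificates. The \emph{area} of a certificate is the set of $(i,v)\in\mathcal U$ with $v\in W$ for a listed slot $(i,W)$. The certificate \emph{holds} if each listed slot has the same label as its partner. By the definition of breadth, each of $A^+$ and $A^-$ is the area of a certificate that holds.

A given certificate with area $A$ holds with probability at most $q^{-|A|}$. Indeed, reveal the symbols $x^i_v$ in the order of $(i,v)$, reversed if the sign is $-$. Since the lexicographic order is translation invariant, each symbol indexed by $A$ must equal a symbol that is fixed or already revealed. Summing over the certificates with $|A|\ge|\mathcal U|/2$ and using (\ref{Eqn:Area}), we find that the mean of $\Xi$ is at most
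\begin{equation*}
2(s^2+1)^b\,2^b(\alpha^\lambda q)^{-|\mathcal U|/2}\le(3s)^{2b}e^{-\theta|\mathcal U|/2}.\qedhere
\end{equation*}
\end{proof}

For $t>0$, let $\cG_t$ be the event that
\begin{equation}\label{Eqn:Good}
\bigl|\av{\Phi_\tau}_{U\setminus Y,z}\bigr|\le q^{|Y|}e^{-\theta|U|/8}
\end{equation}
for every term $\tau=(U,P,J)$ with $b(\tau)\le|U|/t$ whose windows lie in a cube of side $2Ln$ in $\Z^d$, every $Y\subset U$, and every configuration $z$.

\begin{lemma}\label{Lemma:Good}
If $n$ is large and $t\ge(\log n)^2$, then $\PP(\cG_t)\ge1-\exp(-e^{\theta t/20})$.
\end{lemma}

\begin{proof}
Let $m$ be the least even integer exceeding $e^{\theta t/16}$. Apply Lemma \ref{Lemma:Moments} to $m$ copies of $(\tau,Y,z)$, with $s=m(2Ln)^d$. For large $n$ we have $3s\le e^{\theta t/8}$, so the $m$th moment of the average in (\ref{Eqn:Good}) is at most $(q^{|Y|}e^{-\theta|U|/4})^m$. By Markov's inequality, (\ref{Eqn:Good}) fails with probability at most $e^{-m\theta/8}$.

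Up to translation, there are at most $(9q)^{(2Ln)^d}$ choices for $Y\subset U$, $J\subset P$ and the restriction of $z$ to the cube. Since $m$ grows faster than any power of $n$, the union bound finishes the proof.
\end{proof}

\subsection{Terms of arbitrary size}\label{Sect:Cutting}

The event $\cG_t$ concerns only regions of diameter $O(n)$. The next lemma, which involves no further randomness, shows that it controls regions of every size.

\begin{lemma}\label{Lemma:Cutting}
Let $\omega\in\cG_t$, let $G$ be $\Z^d$ or $\T_N$ with $N\ge Ln$, and let $D\subset G$ satisfy (A2). Let $\tau_i=(U_i,P_i,J_i)$, $1\le i\le r$, be terms over $D$ such that the families $P_i$ are disjoint, each $\bigcup P_i$ lies in a cube of side $2n$, and
\begin{equation}\label{Eqn:Sparse}
t\sum_{i\in I}b(\tau_i)\le\Bigl|\bigcup_{i\in I}U_i\Bigr|\quad\text{for all }I\subset[1,r].
\end{equation}
Put $U=\bigcup_iU_i$. Then for every finite $Y\subset G$ and every $z\in\cA^G$,
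\begin{equation*}
\Bigl|\Bigl\langle\prod_i\Phi_{\tau_i}\Bigr\rangle_{D\setminus Y,z}\Bigr|\le q^{|Y|}e^{-\theta|U|/16}.
\end{equation*}
\end{lemma}

\begin{proof}
For nonempty $I\subset[1,r]$, the product $\prod_{i\in I}\Phi_{\tau_i}$ is the function of a term, obtained by taking unions of the $U_i$, the $P_i$ and the $J_i$. Here we use (A2). The breadth of this term is at most $\sum_{i\in I}b(\tau_i)$.

In each coordinate choose a periodic set of values with consecutive gaps between $Ln$ and $2Ln$. Call the corresponding hyperplanes \emph{walls}. Their complement is a union of \emph{cells}, each of which can be identified with a box in $\Z^d$ with sides less than $2Ln$. The sites at distance less than $2n$ from a wall have density at most $4d/L$. By averaging over translates of the walls, we may assume that at most $4d|U|/L$ of these sites lie in $U$.

Let $\Phi_0$ be the product of those $\Phi_{\tau_i}$ whose cube meets a wall, and let $U_0$ be the union of their sets $U_i$. Then $|U_0|\le4d|U|/L$. For a cell $Q$, define $\Phi_Q$ and $U_Q$ in the same way from the terms whose cube lies in $Q$.

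Condition on the symbols in $U_0$. Then $\Phi_0$ is a constant of modulus at most $q^{|U_0|}$, by (\ref{Eqn:Trivial}), and the functions $\Phi_Q$ are independent. By (\ref{Eqn:Sparse}), we may apply (\ref{Eqn:Good}) to each of them. Since $\theta\le\log q$, the conditional mean of the whole product has modulus at most
\begin{equation*}
q^{|U_0|}\prod_Qq^{|U_Q\cap(Y\cup U_0)|}e^{-\theta|U_Q|/8}\le q^{|Y|+3|U_0|}e^{-\theta|U|/8}.
\end{equation*}
Our choice of $L$ gives $q^{3|U_0|}\le e^{\theta|U|/16}$.
\end{proof}

\subsection{Rods}\label{Sect:Rods}

Expanding $\prod(1+\hat f_W)$ window by window would produce too many summands, so we first collect the windows into groups.

Let $D$ satisfy (A2), and let $\cW$ be a family of windows that are $\delta$-free for $D$. For each $W\in\cW$ choose a face $E(W)$ that witnesses this, taking $E(W)=W$ if $W\subset D$. The \emph{direction} of $W$ is the first coordinate that is not constant on $E(W)$. Two windows of $\cW$ belong to the same \emph{rod} if they have the same direction $i$, their positions $p,p'$ differ only in coordinate $i$, and $\lfloor p_i/n\rfloor=\lfloor p'_i/n\rfloor$. On $\T_N$ we use coordinates in $[0,N-1]$.

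Let $K$ be a rod, with windows $W_1,W_2,\dots$ listed in order. For $a\le a'$, the families $P=\{W_a,\dots,W_{a'}\}$ and $J=\{W_a,W_{a'}\}$ have the same union, so they define a term over $D$. We call it a \emph{segment} of $K$. Any subfamily of $K$ has the same union as its first and last members, so segments have breadth at most $2$. Sorting subfamilies by their first and last members gives
\begin{equation}\label{Eqn:Rod}
H_K:=\prod_{W\in K}f_W-1=\sum_{\tau\text{ a segment of }K}\Phi_\tau,
\end{equation}
with at most $n^2$ summands.

\begin{lemma}\label{Lemma:Rods}
Any $r$ windows from distinct rods cover at least $\kappa nr$ sites of $D$.
\end{lemma}

\begin{proof}
Let each of the windows $W$ give weight $1/|E(W)|$ to each site of $E(W)\cap D$. The total weight is at least $\delta r$. Fix a site $v$ and a type of face, of dimension $k\ge1$. The positions of the windows whose face of this type contains $v$ form $n^{k-1}$ intervals of length $n$ in the associated direction. Each interval meets at most three rods with that direction. Hence $v$ receives weight at most $3n^{k-1}/n^k$ from faces of this type, and at most $3^{d+1}/n$ in total.
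\end{proof}

When $D$ is ample, we let $\cW$ consist of all windows that meet $D$, and we speak of the rods of $D$. Put
\begin{equation*}
\eta=n^2e^{-\theta\kappa n/16}.
\end{equation*}

\begin{prop}\label{Prop:Main}
Let $n$ be large and $\omega\in\cG_{\kappa n/2}$. Let $G$ be $\Z^d$ or $\T_N$ with $N\ge Ln$, let $D\subset G$ be $(\delta,\lambda)$-ample, and let $z\in\cA^G$. For every finite set $I$ of rods of $D$ and every finite $Y\subset G$,
\begin{equation}\label{Eqn:RodBound}
\Bigl|\Bigl\langle\prod_{K\in I}H_K\Bigr\rangle_{D\setminus Y,z}\Bigr|\le q^{|Y|}\eta^{|I|}.
\end{equation}
Furthermore, $Z_{D,z}(I)=\av{\prod_{K\in I}(1+H_K)}_{D,z}$ is positive, and adding one rod to $I$ multiplies it by a factor between $1-2\eta$ and $1+2\eta$.
\end{prop}

\begin{proof}
Expand the product using (\ref{Eqn:Rod}). By Lemma \ref{Lemma:Rods}, any choice of one segment from each rod satisfies (\ref{Eqn:Sparse}) with $t=\kappa n/2$ and has $|U|\ge\kappa n|I|$. Thus Lemma \ref{Lemma:Cutting} gives (\ref{Eqn:RodBound}).

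Join two rods if their unions intersect. This graph has degree at most $(3n)^d$. Since $\eta(3n)^d\to0$, Lemma \ref{Lemma:Cluster} applies with $\eta_K=\eta$ and $\epsilon_K=2\eta$.
\end{proof}

\begin{thm}\label{Thm:Ample}
Suppose $\alpha^\lambda q>1$. With overwhelming probability, for every $(\delta,\lambda)$-ample set $D\subset\Z^d$, every locally admissible pattern on $\Z^d\setminus D$ is globally admissible.
\end{thm}

\begin{proof}
By Lemma \ref{Lemma:Good}, $\cG_{\kappa n/2}$ holds with overwhelming probability. Let $z$ extend the given pattern arbitrarily. By Proposition \ref{Prop:Main}, any finitely many windows that meet $D$ can be made allowed by changing $z$ on $D$. The windows that miss $D$ are allowed by assumption. Now use compactness.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Extension}}

Let $B_1,\dots,B_k$ be concentric boxes with $k<d$, and let $D$ be the complement of their union. Each axis-parallel line meets the union in an interval, so $D$ has no flanked runs. By Lemma \ref{Lemma:Hall}, (A2) holds with $\lambda=1$.

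Let $W$ be a window that meets $D$. Choose a vertex $c$ of $W$ that is as far as possible from the common center in every coordinate. Any $B_j$ containing $c$ would contain $W$. So for each $j$ there is a coordinate in which $c$ lies outside the range of $B_j$; choose one. As $k<d$, some coordinate $i$ is not chosen, and the edge of $W$ through $c$ in direction $i$ lies in $D$. Thus $D$ is $(1,1)$-ample, and Theorem \ref{Thm:Ample} applies. \qed

\section{Gluing, periodic points and entropy}\label{Sect:Gluing}

Throughout this section $d\ge2$ and $\alpha>1/q$. We first apply Proposition \ref{Prop:Main} on tori. The resulting estimate of the entropy gives the lower bound on the gluing distance, and a perturbation of the same expansion gives entropy minimality.

\subsection{Lemmas on periodic points}\label{Sect:PerLemmas}

Take $\delta=1$, choose $\lambda>1$ with $\theta=\log(\alpha^\lambda q)>0$, and choose an integer $C\ge L$ with $(1+1/C)^d\le\lambda$. In this subsection $n$ is large, $\omega\in\cG_{\kappa n/2}$, and $X=X_\omega$. Let $\Fix_N$ be the set of points of $X$ fixed by $N\Z^d$. We identify these points with the configurations on $\T_N$ in which all windows are allowed. Let $\mu_N$ be the uniform measure on $\Fix_N$.

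\begin{lemma}\label{Lemma:Periodic}
For every locally admissible $u\in\cA^{F_k}$ there is $p>0$ such that $\mu_N(x|_{F_k}=u)\ge p$ for all $N\ge k+Cn$. Furthermore,
\begin{equation}\label{Eqn:Entropy}
h(X)=\lim_NN^{-d}\log|\Fix_N|\quad\text{and}\quad|h(X)-\log(\alpha q)|\le4\eta.
\end{equation}
\end{lemma}

\begin{proof}
The whole torus is ample. So is $D=\T_N\setminus F_k$: a window that meets $D$ has a facet in $D$, and Lemma \ref{Lemma:Hall} applies with $g_i=Cn$. Let $Z$ and $Z'$ be the quantities of Proposition \ref{Prop:Main} formed from all rods of $\T_N$ and of $D$, respectively, with $z|_{F_k}=u$. If $F_k$ contains $w$ windows, then
\begin{equation*}
|\Fix_N|=(\alpha q)^{N^d}Z\quad\text{and}\quad\mu_N(x|_{F_k}=u)=q^{-k^d}\alpha^{-w}Z'/Z.
\end{equation*}

A rod of $\T_N$ whose windows all miss $F_k$ is also a rod of $D$. The product over these common rods has the same mean in both systems. The number of remaining rods in either system is bounded independently of $N$. By Proposition \ref{Prop:Main}, $Z'/Z$ is bounded below by a positive number independent of $N$. This proves the first claim.

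It follows that $|W_{N-Cn}(X)|\le|\Fix_N|\le|W_N(X)|$. Since there are at most $N^d$ rods, we also have $|\log Z|\le4\eta N^d$. These inequalities give (\ref{Eqn:Entropy}).
\end{proof}

For $u\in\cA^{F_k}$ and $x\in\cA^{\T_N}$, let $\nu_u(x)$ be the number of $v\in\T_N$ with $x|_{F_k+v}=u$. The next lemma shows that periodic points with few occurrences of $u$ are exponentially rare.

\begin{lemma}\label{Lemma:Rare}
For every $u\in W_k(X)$ there are $\zeta\in(0,1)$ and $c>0$ such that $\int(1-\zeta)^{\nu_u}\,d\mu_N\le e^{-cN^d}$ for all $N\ge k+Cn$.
\end{lemma}

\begin{proof}
Consider the polynomial $\Psi_N(\zeta)=\int(1+\zeta)^{\nu_u}\,d\mu_N$, which has degree at most $N^d$. We first show that it has no zeros in a complex disk $|\zeta|\le r$, where $r\in(0,1)$ does not depend on $N$.

Add to the graph of rods of $\T_N$ a vertex for each $v\in\T_N$, with $H_v=\zeta\mathbf 1[x|_{F_k+v}=u]$. Join two vertices when the corresponding sets $\bigcup K$ or $F_k+v$ intersect. The degrees are bounded by some $M$ independent of $N$. For a set of vertices, condition on the union $Y$ of its cubes $F_k+v$ and apply (\ref{Eqn:RodBound}). This verifies the second hypothesis of Lemma \ref{Lemma:Cluster} with $\eta_K=\eta$ and $\eta_v=|\zeta|q^{k^d}$.

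Take $\epsilon_K=2\eta$ and $\epsilon_v=1/(30M)$. At a rod, the first hypothesis follows from $\exp(6\eta(3n)^d+1/10)\le2$, which holds for large $n$ regardless of $k$. At the new vertices it holds once $|\zeta|$ is small in terms of $k$ and $M$. Since $\Psi_N(\zeta)$ is the ratio of the partition functions with and without the new vertices, the claim follows.

Write $\Psi_N(\zeta)=\prod_j(1-\zeta/\zeta_j)$, with $|\zeta_j|>r$. By Lemma \ref{Lemma:Periodic}, $-\sum_j1/\zeta_j=\Psi_N'(0)\ge pN^d$. Since $|\log(1+w)-w|\le|w|^2$ for $|w|\le1/2$, we obtain
\begin{equation*}
\log\Psi_N(-\zeta)\le(-p\zeta+\zeta^2/r^2)N^d\quad\text{for }0<\zeta\le r/2.
\end{equation*}
Take $\zeta=pr^2/2$.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:Gluing} and \ref{Thm:Periodic}}

\begin{proof}[Proof of Theorem \ref{Thm:Gluing}]
Let $\gamma=\log(1/\alpha)/\log(\alpha q)$, fix $\gamma'>\gamma$, and put $g=\lceil\gamma'n\rceil$. Two boxes at distance greater than $g$ lie on opposite sides of a slab $D=\{v:a<v_i\le a+g\}$. A window that meets $D$ either has a facet in $D$ or meets all $g$ layers of $D$. Thus (A1) holds with $\delta=\min(1,\gamma')$. By Lemma \ref{Lemma:Hall}, (A2) holds with $\lambda=1+1/\gamma'$, and $\alpha^\lambda q>1$ because $\gamma'>\gamma$. Given $x,y\in X_\omega$, the pattern equal to $x$ on one side of $D$ and to $y$ on the other is locally admissible. Theorem \ref{Thm:Ample} now gives $g(X_\omega)\le\lceil\gamma'n\rceil$ with overwhelming probability.

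For the lower bound, let $g=g(X_\omega)$. The box $[1,n-1]\times[1,k]^{d-1}$ contains no window, so by Theorem \ref{Thm:Extension} every pattern on it is globally admissible. Stack copies of this box in the first direction, leaving $g$ layers between consecutive copies. Gluing one copy at a time to the bounding box of the earlier ones, we can prescribe arbitrary patterns on all the copies. Therefore
\begin{equation*}
h(X_\omega)\ge\frac{n-1}{n-1+g}\log q.
\end{equation*}
By (\ref{Eqn:Entropy}), this forces $g\ge(\gamma-o(1))n$ with overwhelming probability.

Finally, take $C$ and $\lambda$ as in Section \ref{Sect:PerLemmas}, and let $D$ be the complement of a union of boxes at mutual distances greater than $Cn$. A window meets at most one of the boxes, so if it meets $D$, then it has a facet in $D$. By Lemma \ref{Lemma:Hall}, $D$ is $(1,\lambda)$-ample, and Theorem \ref{Thm:Ample} applies.
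\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Periodic}]
The event considered in Section \ref{Sect:PerLemmas} has overwhelming probability, and part (1) is contained in Lemma \ref{Lemma:Periodic}.

Let $X'$ be a nonempty proper subshift of $X=X_\omega$. It omits some $u\in W_k(X)$. By part (1), each pattern in $W_{N-Cn}(X')$ extends to a point $x\in\Fix_N$, and this point has $\nu_u(x)=O(N^{d-1})$. Lemma \ref{Lemma:Rare} gives
\begin{equation*}
|W_{N-Cn}(X')|\,(1-\zeta)^{O(N^{d-1})}\le|\Fix_N|\,e^{-cN^d}.
\end{equation*}
Letting $N\to\infty$ and using (\ref{Eqn:Entropy}), we obtain $h(X')\le h(X)-c$.
\end{proof}

\section{Strong irreducibility}\label{Sect:SI}

To prove strong irreducibility we must fill finite sets. Such sets have corners, where (A1) fails, and a corner is impossible to fill with probability bounded away from zero. We show in Section \ref{Sect:Corners} that a corner does no harm if it is \emph{open}, in a local sense. In Section \ref{Sect:Open} we show that, for $\alpha$ near one, it is likely that every configuration has open corners in every large cube. In Section \ref{Sect:Filling} we use these to create open corners at prescribed places.

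In Sections \ref{Sect:Corners}--\ref{Sect:Filling} we assume $d\ge2$ and $\alpha\ge q^{-1/4}$. We take $\delta=1/10$, $\lambda=2$, $\theta=\frac12\log q$, $t=(\log n)^2$ and $\ell=\lfloor n/10\rfloor$.

\subsection{Corners}\label{Sect:Corners}

A \emph{corner} is a pair $(c,\sigma)$ with $c\in\Z^d$ and $\sigma\in\{-1,1\}^d$. Multiplying vectors coordinatewise, we define its \emph{orthant} $O=c+\sigma[0,\infty)^d$ and its \emph{windows}
\begin{equation*}
W_a=c+\sigma a-\sigma[0,n-1]^d,\qquad a\in[0,\ell-1]^d.
\end{equation*}
Thus $W_a\cap O=\{c+\sigma a':0\le a'\le a\}$, in the coordinatewise order. These windows lie in a cube of side $2n$, and within distance $n$ of $c$.

A box $B$ has $2^d$ corners, namely its vertices, oriented so that $B\subset O$. If the sides of $B$ are at least $n$ and a window $W$ meets $B$, then $W\cap B$ is a box containing a vertex of $W$. Depending on whether this box has a side longer than $\ell$, we see that
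\begin{equation}\label{Eqn:Dichotomy}
W\text{ is $\delta$-free for }B,\text{ or }W\text{ is a window of a corner of }B.
\end{equation}

\begin{defn}
Put $H_{c,\sigma}=\prod_af_{W_a}-1$. The corner is \emph{open} in a configuration $z$ if $|\av{H_{c,\sigma}}_{O,z}|\le1/4$.
\end{defn}

A \emph{diagram} is a nonempty, downward closed set $\Lambda\subset[0,\ell-1]^d$. It defines a term over $O$ with $U=c+\sigma\Lambda$, with $P=\{W_a:a\in\Lambda\}$, and with $J$ given by the maximal elements of $\Lambda$. Indeed, $W_a\mapsto c+\sigma a$ injects each $R\subset P$ into $U\cap\bigcup R$. Write $\Phi_\Lambda$ for the function of this term. Sorting sets of indices by their downward closures gives
\begin{equation}\label{Eqn:Corner}
H_{c,\sigma}=\sum_\Lambda\Phi_\Lambda.
\end{equation}

Let $|\Lambda|=V$. An antichain in $\Lambda$ has at most one element on each axis-parallel line. So for each integer $j\ge1$ and each $i$, it has at most $V/j$ elements with $a_i\ge j$, and hence it has at most $j^d+dV/j$ elements in all. Taking $j=\lceil V^{1/(d+1)}\rceil$, we find that the breadth of the term is at most
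\begin{equation}\label{Eqn:Breadth}
(2^d+d)V^{d/(d+1)}.
\end{equation}
A diagram is determined by its maximal elements, which lie in $[0,V-1]^d$. Hence there are at most $e^{o(V)}$ diagrams of size $V$, uniformly in $n$.

\begin{prop}\label{Prop:Corners}
Let $n$ be large and $\omega\in\cG_t$. Let $D\subset\Z^d$ be a finite set satisfying (A2), and let $\cC$ be a set of corners at mutual distances greater than $5n$. Assume that
\begin{enumerate}
\item each corner in $\cC$ satisfies $W_a\cap D=W_a\cap O$ for all $a$;
\item every other window that meets $D$ is $\delta$-free for $D$;
\item each corner in $\cC$ is open in $z$.
\end{enumerate}
Then $z$ can be changed on $D$ so that all windows meeting $D$ are allowed.
\end{prop}

\begin{proof}
Divide the windows in (2) into rods. Form a graph on the rods and the corners in $\cC$, joining two of them if their windows cover a common site. The degrees are at most $(3n)^d$, no two corners are adjacent, and each rod is adjacent to at most one corner. Thus a connected set $T$, other than a single corner, consists of $r\ge1$ rods and at most $r$ corners.

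For such $T$, expand $\prod_{v\in T}H_v$ by (\ref{Eqn:Rod}) and (\ref{Eqn:Corner}), and consider one summand. Call a diagram \emph{small} if $|\Lambda|\le\sqrt n$ and \emph{large} otherwise. Condition on the union $Y$ of the sets $c+\sigma\Lambda$ for the small diagrams, so that $|Y|\le r\sqrt n$. By (\ref{Eqn:Trivial}), these diagrams contribute a factor of modulus at most $q^{|Y|}$.

By Lemma \ref{Lemma:Rods} and (\ref{Eqn:Breadth}), any collection of the segments and large diagrams that covers $V$ sites of $D$ has total breadth $O(Vn^{-1/(2d+2)})$. Hence (\ref{Eqn:Sparse}) holds for large $n$. The number of sites of $D$ that all of them cover is at least $\kappa nr$, and also at least the total size of the large diagrams. By Lemma \ref{Lemma:Cutting}, the mean of the summand has modulus at most
\begin{equation*}
q^{2r\sqrt n}e^{-\theta\kappa nr/32}\prod_{\Lambda\text{ large}}e^{-\theta|\Lambda|/32}.
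\end{equation*}

Now sum over the summands. There are at most $n^2$ segments for each rod and $e^{o(\sqrt n)}$ small diagrams for each corner, and $\sum_{\Lambda\text{ large}}e^{-\theta|\Lambda|/32}\le1$. With $\eta_1=e^{-\theta\kappa n/100}$, we obtain for large $n$
\begin{equation*}
\Bigl|\Bigl\langle\prod_{v\in T}H_v\Bigr\rangle_{D,z}\Bigr|\le\eta_1^{2r}\le\eta_1^{|T|}.
\end{equation*}
For a single corner, (1) and (3) give the bound $1/4$. Since $e^{3/2}<10$, Lemma \ref{Lemma:Cluster} applies with $(\eta_v,\epsilon_v)=(\eta_1,10\eta_1)$ at rods and $(1/4,1/2)$ at corners. So the product of $f_W$ over all windows meeting $D$ has nonzero mean.
\end{proof}

\subsection{Existence of open corners}\label{Sect:Open}

For a window $W$ and $\sigma\in\{-1,1\}^d$, there is a unique corner with orientation $\sigma$ and $W_0=W$. It sits at a vertex of $W$ and points away from $W$. We call $W$ \emph{open} in $x$ if all $2^d$ of these corners are open in $x$.

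Let $n'=\lfloor n/2\rfloor$. The \emph{core} of $W=F_n+p$ is the cube $F_{n'}+p+\lfloor n/4\rfloor(1,\dots,1)$. The following lemma says that windows with different patterns on their cores behave almost independently.

\begin{lemma}\label{Lemma:Cores}
For every $\beta>0$ there is $\alpha_0<1$ such that the following holds for $\alpha>\alpha_0$ and large $n$. If $x$ is a configuration and $\cJ$ is a set of $j\ge1$ windows whose cores carry distinct patterns in $x$, then the probability that no window of $\cJ$ is open in $x$ is at most $\beta^j$.
\end{lemma}

\begin{proof}
Let $V_0$ be a large constant, depending on $d$, $q$ and $\beta$. For $W\in\cJ$, consider its corner with orientation $\sigma$. We define failure at $(\sigma,V)$ for $V\ge V_0$ as follows.
\begin{itemize}
\item For $V>V_0$, the window $W$ \emph{fails at $(\sigma,V)$} if $|\av{\Phi_\Lambda}_{O,x}|>e^{-\theta V/8}$ for some diagram of size $V$.
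\item It \emph{fails at $(\sigma,V_0)$} if some \emph{relevant} pattern is not in $\omega$. The relevant patterns are the $x'|_{W_a}$, where $a\in[0,V_0-1]^d$ and $x'$ agrees with $x$ off $O$.
\end{itemize}
Suppose $W$ fails nowhere. If $V_0$ is large, the diagrams of size greater than $V_0$ contribute at most $1/8$ in modulus to the mean of (\ref{Eqn:Corner}). For each of the boundedly many other diagrams, $\Phi_\Lambda$ is a positive constant not exceeding $(1-\alpha)\alpha^{-V_0}$. So $W$ is open, provided $\alpha$ is close to one.

We claim that any $r$ given windows of $\cJ$ all fail at a given $(\sigma,V)$ with probability at most $e^{-V^3r}$. The core of $W$ lies inside each $W_a$, at a relative position that depends only on $\sigma$ and $a$. This position avoids the cube of side $\ell$ at the $\sigma$-vertex of the window, which is the only place where symbols are ever resampled. Consequently, for each $a$, a pattern outside that cube can occur on $W_a$ for at most one $W\in\cJ$.

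Consider first $V=V_0$. Each window has at most $M=V_0^dq^{V_0^d}$ relevant patterns, and each pattern is relevant to at most $V_0^d$ windows. The probability in question is therefore at most $M^r(1-\alpha)^{r/V_0^d}$. This proves the claim when $\alpha$ is close to one.

Now let $V>V_0$. Choose a diagram of size $V$ for each of the $r$ windows, in one of $e^{o(V)r}$ ways. Apply Lemma \ref{Lemma:Moments} to the resulting terms, each repeated $m=2V^3$ times, with all $z_i=x$ and $Y_i=\varnothing$. By the observation above, we may take $s=mV^d$. By (\ref{Eqn:Breadth}), each factor in the bound is at most $e^{-\theta V/4}$ if $V_0$ is large. Markov's inequality then bounds the probability by $(e^{o(V)}e^{-m\theta V/8})^r\le e^{-V^3r}$, as claimed.

If no window of $\cJ$ is open, then at least $j/(2^dV^2)$ of them fail at some common $(\sigma,V)$, because $\sum_{V\ge V_0}V^{-2}<1$. This has probability at most $2^d\sum_{V\ge V_0}2^je^{-Vj/2^d}$, which is at most $\beta^j$ if $V_0$ is large.
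\end{proof}

To treat all configurations at once, we use the following facts from \cite{MP}. Let $m$ be large and $m\log m\le k\le m(\log m)^3$.
\begin{enumerate}
\item[(C1)] For $j>m/2$, at most $q^{2j}$ patterns $u\in\cA^{F_k}$ satisfy $|W_m(u)|=j$. This is a weak form of the bound on $|N^j_{m,k}|$ obtained in \cite[Section 3.5]{MP} from Lemmas 3.6, 3.7 and 3.12 there. That bound holds along every sequence $k(m)$ in the stated range, and hence uniformly.
\item[(C2)] If $u\in\cA^{F_k}$ and $|W_m(u)|\le m/2$, then at distance more than $2m$ from the complement of $F_k$, the pattern $u$ agrees with a configuration whose orbit has at most $m/2$ points \cite[Lemma 3.5 and its proof]{MP}.
\item[(C3)] There are at most $j^{d+1}q^j$ orbits of size $j$ in $\cA^{\Z^d}$. If $j\le m/2$, each contains exactly $j$ patterns of shape $F_m$ (see \cite[Section 3.1]{MP}).
\end{enumerate}

Let $\mathcal O_n$ be the event that every $x\in\cA^{\Z^d}$ has an open window inside every cube of side $n^2$.

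\begin{prop}\label{Prop:Open}
$\lim_{\alpha\to1}\liminf_n\PP(\mathcal O_n)=1$.
\end{prop}

\begin{proof}
Fix $\beta<q^{-4}$, and let $\alpha$ and $n$ be as in Lemma \ref{Lemma:Cores}. By translation, it suffices to consider one cube of side $n^2$. At its center place concentric cubes $Q_i$ of side $\lceil n\log n\rceil+4ni$, for $0\le i\le(\log n)^2$. For large $n$, (C1) and (C2) apply to these cubes with $m=n'$. Given $x$, let $j_i=|W_{n'}(x|_{Q_i})|$.

Suppose $j_0\le n'/2$. By (C2), $x$ agrees on a central cube of side $10n$ with a configuration $y$ whose orbit has at most $n'/2$ points. If $y$ has an open window, then by periodicity it has one near the center, and this window is open in $x$. By (C3) and Lemma \ref{Lemma:Cores}, the probability that some such $y$ has no open window is at most $\sum_{j\ge1}j^{d+1}(q\beta)^j$.

Suppose $j_0>n'/2$. Since all $j_i$ are at most $n^{2d}$, there is $i$ with $j_{i+1}\le2j_i$. Put $j=j_{i+1}$. There are at least $j/2$ windows whose cores lie in $Q_i$ and carry distinct patterns, and whether they are open depends only on $\omega$ and $x|_{Q_{i+1}}$. By (C1) and Lemma \ref{Lemma:Cores}, the probability that for some $x$ of this kind none of them is open is at most $(\log n)^2\sum_{j>n'/2}q^{2j}\beta^{j/2}$.

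The second bound tends to zero as $n\to\infty$, and the first tends to zero as $\beta\to0$.
\end{proof}

\subsection{Filling lemmas}\label{Sect:Filling}

In this subsection $n$ is large and fixed, $\omega\in\cG_t\cap\mathcal O_n$, and $X=X_\omega$. Put $g=10dn$, so that $(1+n/g)^d\le\lambda$.

\begin{lemma}\label{Lemma:Refill}
Let $x,y\in X$, and let the box $B$ contain the $g$-thickening of the box $B'$. If all corners of $B$ are open in $x$, then some point of $X$ agrees with $y$ on $B'$ and with $x$ off $B$.
\end{lemma}

\begin{proof}
The set $D=B\setminus B'$ satisfies (A2) by Lemma \ref{Lemma:Hall}. A window that meets both $D$ and $B'$ has a facet in $D$, and (\ref{Eqn:Dichotomy}) covers the other windows that meet $D$. Apply Proposition \ref{Prop:Corners} with the corners of $B$, and with $z$ equal to $y$ on $B'$ and to $x$ elsewhere.
\end{proof}

\begin{lemma}\label{Lemma:Melt}
For every $s$ there is $R(s)$ with the following property. For every $x\in X$ and every cube $Q$ of side $R(s)$, there is a cube $Q'\subset Q$ of side $s$ such that for every $y\in X$, some point of $X$ agrees with $y$ on $Q'$ and with $x$ off $Q$.
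\end{lemma}

\begin{proof}
Tile $Q$ by cubes of side $k=n^2+s+2g$. Color each tile by the relative position of a window inside it that is open in $x$. By Gallai's theorem \cite{GRS}, a sufficiently large grid with a given number of colors contains a monochromatic homothetic copy of $\{0,1\}^d$. So if $Q$ is large enough, it contains open windows
\begin{equation*}
p+jke+[0,n-1]^d,\qquad e\in\{0,1\}^d,
\end{equation*}
for some $p$ and some $j\ge1$. Each corner of the box $B=\prod_i[p_i+n-1,\,p_i+jk]$ is a corner of one of these windows, so it is open. The sides of $B$ are at least $s+2g$, and Lemma \ref{Lemma:Refill} applies.
\end{proof}

In Lemma \ref{Lemma:Melt} we have no control over the position of $Q'$. We gain control by applying the lemma on $2^d$ nested scales.

\begin{lemma}\label{Lemma:UFP}
There is $g'\ge g$ such that for all $x,y\in X$ and every box $B'$, some point of $X$ agrees with $y$ on $B'$ and with $x$ off the $g'$-thickening of $B'$.
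\end{lemma}

\begin{proof}
Let $m=2^d$, $s_m=2n+1$, and $s_{i-1}=R(s_i)$ for $1\le i\le m$. Let $B_1$ be the $(s_0+g+n)$-thickening of $B'$, with vertices $c_1,\dots,c_m$. Start with $Q_0=[0,s_0-1]^d$. For $i=1,\dots,m$, apply Lemma \ref{Lemma:Melt} to $x$ and $c_i+Q_{i-1}$, and write the resulting cube of side $s_i$ as $c_i+Q_i$. Let $v$ be the center of $Q_m$, and let $B=B_1+v$.

For each $i$, we can change $x$ inside $c_i+Q_0$ so that it stays in $X$ and agrees with any chosen point of $X$ within distance $n$ of $c_i+v$. Since $x$ has open corners of every orientation, we may choose a translate of $x$ in which the corner of $B$ at $c_i+v$ is open. The cubes $c_i+Q_0$ are more than $n$ apart, so these changes can be made simultaneously. We obtain a point of $X$ in which all corners of $B$ are open. As $B$ contains the $g$-thickening of $B'$, Lemma \ref{Lemma:Refill} gives the result with $g'=2s_0+g+n$.
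\end{proof}

\subsection{Proofs of Theorems \ref{Thm:SI} and \ref{Thm:Dimension}}

\begin{proof}[Proof of Theorem \ref{Thm:SI}]
By Lemma \ref{Lemma:Good} and Proposition \ref{Prop:Open}, the first assertion follows if we show that $X=X_\omega$ is strongly irreducible in the setting of Section \ref{Sect:Filling}. Put $M=20(g'+n)$. Let $x,y\in X$, and let $S,S'$ be nonempty finite sets at distance greater than $10M$. Let $\Sigma=\{v:\dist(v,S)=5M\}$. Let $D$ be the union of the boxes
\begin{equation*}
B_p=Mp+[-M/4,\,5M/4]^d
\end{equation*}
over those $p\in\Z^d$ for which $Mp+[0,M]^d$ meets $\Sigma$. This set is finite, contains $\Sigma$, lies within distance $5M/4$ of $\Sigma$, and satisfies (A2) by Lemma \ref{Lemma:Hall}.

Call a corner of one of these boxes \emph{exposed} if its vertex lies in none of the others, and let $\cC$ be the set of exposed corners. Distinct corners are at least $M/2$ apart. An exposed corner is at distance at least $M/4$ from $\Sigma$, since any closer site is interior to one of the boxes.

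We check hypotheses (1) and (2) of Proposition \ref{Prop:Corners}. Let $c$ be a vertex of $B_p$, let $W$ be a window of the corner there, and let $p'\ne p$. If $p_i=p'_i$, then $c_i$ lies in the $i$th projection of $B_{p'}$. If $p_i\ne p'_i$, then $c_i$ is at least $M/2$ from both ends of that projection. It follows that $W$ meets $B_{p'}$ exactly when $c\in B_{p'}$, and that $W$ then has a whole edge in $B_{p'}$. So the windows of exposed corners meet no other box, and the windows of the other corners are $\delta$-free for $D$. Together with (\ref{Eqn:Dichotomy}), this gives (1) and (2).

Let $z$ equal $x$ on $\{v:\dist(v,S)\le5M\}$ and $y$ elsewhere. At distance less than $M/4$ from an exposed corner $c$, the configuration $z$ agrees with just one of $x$ and $y$ throughout. By Lemma \ref{Lemma:UFP}, we can alter it within distance $n+g'$ of $c$ so that the corner is open and all affected windows are allowed. Do this at every exposed corner. A window that misses $D$ and is unaffected lies on one side of $\Sigma$, so it is also allowed. Proposition \ref{Prop:Corners} now yields a point of $X$. It agrees with $x$ on $S$ and with $y$ on $S'$, since all changes were made within distance $2M$ of $\Sigma$.

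For the second assertion, let $\alpha>1/q$ and fix a symbol $0$. With probability $\alpha(1-\alpha)^{q-1}$, the zero pattern belongs to $\omega$, and the $q-1$ patterns that differ from it only at $(n,\dots,n)$ do not. On this event, no point of $X_\omega$ has finite nonempty support: the window whose last site is the lexicographically first nonzero site would not be allowed.

With probability tending to one, $X_\omega$ has a nonzero point. If it were also strongly irreducible, we could glue a nonzero symbol to a distant surrounding shell of zeros of thickness $n$, and then replace everything outside the shell by zeros. This would give a point of $X_\omega$ with finite nonempty support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Dimension}]
(1) Let $d=1$. If $0^n\in\omega$, and $0^{n-1}a$ and $a0^{n-1}$ are not in $\omega$ for any $a\ne0$, then the zero configuration is an isolated point. This event has probability at least $\alpha(1-\alpha)^{2q-2}$. For $d\ge2$, use Theorem \ref{Thm:Gluing}, (\ref{Eqn:Entropy}), and the fact that a block gluing subshift with more than one point has no isolated points.

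(2) For $d=1$, block gluing implies strong irreducibility, since one can glue intervals one at a time from left to right. For $d\ge2$, combine Theorems \ref{Thm:Gluing} and \ref{Thm:SI}.

(3) The case $d>k$ follows from Theorem \ref{Thm:Extension}. Let $d\le k$ and $n\ge3$. The cube $F_n$ with its $2^d$ vertices removed is the union of the $d$ concentric boxes $\{v\in F_n:1<v_i<n\}$. It contains no window, so all patterns on it are locally admissible. Each of these patterns independently has probability $(1-\alpha)^{q^{2^d}}$ of having no completion in $\omega$. Their number tends to infinity, so with probability tending to one, one of them is not globally admissible.
\end{proof}

\section{Discussion}\label{Sect:Discussion}

We end with some comments on sharpness and some questions.

\begin{rmk}
Theorem \ref{Thm:Ample} also applies to sparse shapes. Suppose $S$ contains at most a fraction $\beta<1$ of every window. By double counting, its complement is $(1-\beta,(1-\beta)^{-1})$-ample. So if $\beta<\log(\alpha q)/\log q$, then with overwhelming probability every pattern on every such set $S$ is globally admissible. By (\ref{Eqn:Entropy}), this fails for larger $\beta$. Thus the threshold $\alpha^\lambda q=1$ in Theorem \ref{Thm:Ample} is sharp.
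\end{rmk}

\begin{rmk}
For $d=2$, the doubly exponential rate in Theorem \ref{Thm:Extension} is optimal up to the value of $\rho$, because a given pattern on $[1,n]\times[1,n-1]$ has no completion in $\omega$ with probability $(1-\alpha)^{q^n}$. For $d\ge3$, the same example suggests a failure probability of the form $\exp(-e^{\rho n^{d-1}})$. Our method does not reach this rate.
\end{rmk}

\begin{rmk}
We have shown that strong irreducibility has probability bounded away from zero only when $\alpha$ is near one. Is this true for every $\alpha>1/q$, or is there a second threshold? Does $\PP(\mathcal S_n)$ converge? In the proof of Proposition \ref{Prop:Open}, the only contribution that survives as $n\to\infty$ comes from small finite orbits. This suggests that for $\alpha$ near one the limit is a product over finite orbits, like the limiting probability of emptiness found in \cite{MP}.
\end{rmk}

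\end{document}
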